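\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\def\si{\sigma}
\def\la{\lambda}
\def\al{\alpha}
\def\ga{\gamma}
\def\ve{\varepsilon}
\def\De{\Delta}
\def\bP{\mathbf P}
\def\eE{\mathbf E}
\def\wt{\mathrm{wt}}

\begin{document}

\title[Permutations with few copies of a pattern]
{The shape of random permutations with few copies of a pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miner and Pak asked for the limit shape of a permutation chosen with probability
proportional to $q^N$, where $N$ is its number of copies of a pattern $\tau\in S_k$.
For every sum decomposable $\tau$, we show that the limit is the anti-diagonal
whenever $n^{1-k}\ll 1-q\ll 1$, and we find the width of the band which carries most
entries. The same limit holds for uniform permutations with at most $r$ copies,
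for all $n\ll r\ll n^k$. For fixed $q$ close to~$1$, the entries are exponentially
localized near the anti-diagonal if and only if $\tau(1)=1$ and $\tau(k)=k$.
This includes the pattern $\mathbf{1324}$. For increasing patterns we find the
limit shape for every $0<q<1$.
\end{abstract}

\maketitle

\section*{Introduction}

What does a large permutation look like if it avoids a given pattern?
Miner and Pak~\cite{MP} answered this for patterns of length three. Both
$\mathbf{123}$- and $\mathbf{132}$-avoiding permutations follow the anti-diagonal,
but in different ways. In the first case the probability of a distant entry is
exponentially small. In the second case it is only polynomially small on one side.

The \emph{anti-diagonal conjecture} states that the same limit shape appears for
every sum decomposable pattern (see~\cite{BFW,HS}). It has been proved for
increasing patterns \cite{MPe,HRS}, and for a family of patterns related to them by
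bijections~\cite{HS}. These proofs rest on exact encodings, which are not
available for most patterns. The conjecture is open already for $\mathbf{1324}$,
whose shape was explored experimentally in~\cite{ML}.

Miner and Pak also proposed to penalize copies of the pattern instead of
forbidding them \cite[\S9.2]{MP}. Each copy costs a factor~$q$, so $q=1$ gives
uniform permutations and $q=0$ gives pattern avoidance. In this paper we show
that this model can be analyzed with no exact enumeration at all. We prove that
the anti-diagonal conjecture holds for \emph{every} sum decomposable pattern, once
the allowed number of copies per entry tends to infinity, however slowly. For
$\mathbf{1324}$ and all other patterns that begin with their minimum and end with
their maximum, a fixed $q<1$ is enough. Moreover, the contrast between
exponential and polynomial decay extends to all sum decomposable patterns.
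We do not settle the case $q=0$; see Subsection~\ref{ss:zero}.

Section~\ref{s:big} describes the results informally. Section~\ref{s:def}
contains definitions and basic estimates, and Section~\ref{s:main} the precise
statements. The proofs occupy Sections~\ref{s:high} and~\ref{s:fixed}.
Section~\ref{s:stat} gives consequences for permutation statistics, and
Section~\ref{s:fin} discusses earlier work and open problems.

\section{The big picture}\label{s:big}

\subsection{The setup}
Fix $\tau\in S_k$ with $k\ge2$, and let $N(\si)$ be the number of copies of $\tau$
in~$\si$. For $0<q<1$, put
\[
Z_n=Z_n(q)=\sum_{\si\in S_n}q^{N(\si)},\qquad \bP(\si)=\frac{q^{N(\si)}}{Z_n}\,.
\]
It is convenient to define $w>0$ by
\[
q=\exp\bigl(-w^{1-k}\bigr).
\]
A uniform permutation of size $w$ has order $w^{k-1}$ copies of $\tau$ per entry.
Thus $w$ is the scale on which the penalty begins to matter.

When $1\ll w\ll n$ and $\tau$ is sum decomposable, almost all entries lie in a
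decreasing band of width of order~$w$. The reason is entropy. An entry in such a
band has about $w$ choices. We show that a set of entries has far fewer choices
if it is short of copies of some part of~$\tau$. Hence every large set of entries is
rich in all parts of~$\tau$. If one large set lay southwest of another, these
parts would combine into too many copies of~$\tau$.

\subsection{An example}
For $\tau=\mathbf{1324}$ the band has width of order $(1-q)^{-1/3}$. When
$1-10^{-5}\le q<1$ is fixed, the permutation breaks into a linear number of skew
blocks, whose sizes have exponential tails. This is very different from $q=0$,
where B\'ona~\cite{Bo} showed that the expected number of skew blocks is bounded.
For $\mathbf{1342}$ and $\mathbf{2143}$ the band has the same order of width, but
for every fixed $q$ the distance from a random entry to the anti-diagonal has
unbounded third moment.

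\section{Definitions, notation and basic observations}\label{s:def}

\subsection{Entries and patterns}
The \emph{entries} of $\si\in S_n$ are the points $(i,\si(i))$. We write $u<v$ if
both coordinates of $u$ are smaller than those of~$v$. Such entries are
\emph{comparable}, and form a \emph{non-inversion}. Let $\deg z$ be the number of
entries comparable to~$z$. The \emph{displacement} of $z=(x,y)$ is
\begin{equation}\label{e:disp}
d(z)=x+y-n-1=\#\{u: u<z\}-\#\{u: u>z\}.
\end{equation}
In particular, $|d(z)|\le\deg z$. Put
\[
\De(\si)=\frac1{n^2}\sum_z|d(z)|.
\]
Random permutations \emph{converge to the anti-diagonal} if $\De\to0$ in
probability. This is the same as convergence to the anti-diagonal permuton.

The sum $\al\oplus\ga$ places $\ga$ northeast of~$\al$, and the skew sum
$\al\ominus\ga$ places it southeast of~$\al$. A pattern is \emph{sum decomposable}
if it equals $\al\oplus\ga$ with both parts nonempty. Such a pattern is skew
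indecomposable. Every permutation is uniquely a skew sum of skew indecomposable
permutations, called its \emph{skew blocks}.

\subsection{Two counting theorems}
By \cite{MT,Ar}, the Stanley--Wilf limit $L=L(\tau)$ is finite, and at most $L^m$
permutations in $S_m$ avoid~$\tau$. We also use the following result.

\begin{thm}[Fishelson--Gunby {\cite[Theorems 2.1 and 2.3]{FG}}]\label{t:FG}
There are $C,c>0$, depending only on $\tau$, such that
$Z_n(q)\le C^n(1-q)^{-n/(k-1)}$ for all $0\le q<1$. Moreover, for
$n\le r\le\binom nk$, at least $c^n(r/n)^{n/(k-1)}$ permutations $\si\in S_n$
satisfy $N(\si)\le r$.
\end{thm}

\subsection{The partition function}

\begin{prop}\label{p:basic}
For every pattern $\tau$ the following hold.
\begin{enumerate}
\item[(a)] We have $Z_{m+n}\ge Z_mZ_n$. The limit $\la=\la(q)=\lim Z_n^{1/n}$ is
finite, $\la\ge L$, and $Z_n\le\la^n$.
\item[(b)] If $m\ge w\ge4$, then $Z_m\ge(w/30)^m$.
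\item[(c)] For every $K$ there is $B=B(\tau,K)$ such that
$\bP(N> Bnw^{k-1})\le e^{-Kn}$ whenever $n\ge w\ge4$.
\end{enumerate}
\end{prop}

\begin{proof}
The pattern $\tau$ is sum indecomposable or skew indecomposable, and $N$ is additive
under the corresponding operation. Now (a) follows from Fekete's lemma and
Theorem~\ref{t:FG}. By Jensen's inequality,
\begin{equation}\label{e:jensen}
Z_\ell\ \ge\ \ell!\;q^{\binom \ell k/k!}.
\end{equation}
For $\ell\le w$ this is at least $(\ell/e^2)^\ell$. Writing $m$ as a sum of integers
in $[w/4,w]$ gives~(b). Finally, the probability in (c) is at most
$e^{-Bn/2}Z_n(\sqrt q)/Z_n(q)$. Since $1-\sqrt q\ge w^{1-k}/4$, Theorem~\ref{t:FG}
and (b) bound the last ratio by $C(\tau)^n$.
\end{proof}

\subsection{Splitting}
For a set $\mathcal A$ of permutations, let
$\wt(\mathcal A)=\sum_{\si\in\mathcal A}q^{N(\si)}$ be its \emph{weight}.

\begin{prop}\label{p:split}
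Let $\mathcal A\subseteq S_m$ and $\mathcal B\subseteq S_{n-m}$. Consider all
$\si\in S_n$ whose entries can be split into two parts, with patterns in
$\mathcal A$ and in $\mathcal B$, so that at least $j$ copies of $\tau$ meet both
parts. Their total weight is at most
$\binom nm^2\,\wt(\mathcal A)\,\wt(\mathcal B)\,q^j$.
\end{prop}

\begin{proof}
The positions and values of the first part, together with the two patterns,
determine~$\si$. Also, $N(\si)$ exceeds the total number of copies inside the parts
by at least~$j$.
\end{proof}

\section{Main results}\label{s:main}

\subsection{The shape as $q\to1$}

\begin{thm}\label{t:shape}
Let $\tau\in S_k$ be sum decomposable.
\begin{enumerate}
\item[(a)] There is $C=C(\tau)$ such that for all $n$ and $0<q<1$, with probability
at least $1-2e^{-\sqrt n}$,
\[
\De(\si)\ \le\ C\Bigl(w^{-1/2}+(w/n)^{1/(2k-1)}\Bigr).
\]
In particular, $\si$ converges to the anti-diagonal if $w\to\infty$ and $w/n\to0$.
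\item[(b)] Suppose $r/n\to\infty$ and $r/n^k\to0$. Then a uniform random permutation
in $S_n$ with at most $r$ copies of $\tau$ converges to the anti-diagonal.
\end{enumerate}
\end{thm}

The next theorem is finer. It says that, apart from a small exceptional set, a
typical entry is comparable to order $w$ others.

\begin{thm}\label{t:width}
Let $\tau\in S_k$ be sum decomposable and let $K\ge1$. There are $C\ge1$ and $c>0$,
depending only on $\tau$ and $K$, with the following property. If
$Cw^{-1/2}\le\ve\le1$ and $\ve n\ge w$, then with probability at least
$1-2e^{-K\ve n}$:
\begin{enumerate}
\item[(a)] one can delete at most $4\ve n$ entries so that at most
$C\ve^{2-2k}nw$ non-inversions remain;
\item[(b)] every set of at least $2\ve n$ entries contains at least $c\ve^3nw$
non-inversions.
\end{enumerate}
\end{thm}

There is also a version for arbitrary patterns. The \emph{inflation}
$\theta[\al_1,\dots,\al_m]$ is obtained from $\theta\in S_m$ by replacing its $i$-th
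entry with a small copy of the nonempty pattern~$\al_i$. Sum decomposable patterns
are the inflations of~$\mathbf{12}$.

\begin{thm}\label{t:skeleton}
Let $\tau=\theta[\al_1,\dots,\al_m]$ with $m\ge2$. If $w\to\infty$ and $w/n\to0$,
then the density of $\theta$ in $\si$ tends to $0$ in probability.
\end{thm}

\subsection{The shape for fixed $q$}
In the next three theorems, constants may depend on both $\tau$ and~$q$.

\begin{thm}\label{t:loc}
Let $\tau(1)=1$ and $\tau(k)=k$. Suppose that $\la(q)>4L$, which holds whenever
$w>120L$. Then there are $A,C,c>0$ such that $Z_n\sim A\la^n$ and
\[
\bP\bigl(\si(i)=j\bigr)\ \le\ Ce^{-c\,|i+j-n-1|}\qquad\text{for all } n,i,j.
\]
In particular, $\si$ converges to the anti-diagonal. For $\tau=\mathbf{1324}$, this
applies to all $1-10^{-5}\le q<1$.
\end{thm}

No other sum decomposable pattern is localized in this way.

\begin{thm}\label{t:wall}
Let $\tau\in S_k$ be sum decomposable, with $\tau(1)\ne1$ or $\tau(k)\ne k$. Then for
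every $0<q<1$,
\[
\sup_n\ \frac1n\sum_{i=1}^n\eE\,|i+\si(i)-n-1|^{k-1}=\infty.
\]
\end{thm}

For increasing patterns, the limit shape needs no restriction on~$q$.

\begin{thm}\label{t:mono}
Let $\tau=12\cdots k$, $0<q<1$ and $\ve>0$. Then $\bP(\De\ge\ve)$ is exponentially
small in~$n$.
\end{thm}

\section{Analysis of the model as $q\to1$}\label{s:high}

\subsection{Combinatorics of colorings}
In this subsection $\tau$ is arbitrary. Let $X$ be a set of entries and $1\le p\le k$.
A \emph{$p$-cover} of $X$ is a family of $p$-subsets of $X$, called \emph{edges},
such that every copy of $\tau$ in $X$ contains an edge. For example, the copies in
$X$ of any pattern contained in $\tau$ form a cover.

For an integer $s\ge1$, call $X$ \emph{$s$-thin} if it has at least $(s/2)^{|X|}$
colorings with $s$ colors in which no copy of $\tau$ is monochromatic.

\begin{lem}\label{l:count}
At most $(2Ls)^m$ permutations in $S_m$ are $s$-thin.
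\end{lem}

\begin{proof}
A colored permutation is determined by the colors of its positions, the colors of
its values, and the pattern of each color class. So at most $s^{2m}L^m$ colored
permutations have no monochromatic~$\tau$. Divide by $(s/2)^m$.
\end{proof}

The proof of the next lemma is Rosenfeld's counting argument \cite{Ro,WW}.

\begin{lem}\label{l:color}
If $X$ has a $p$-cover with $E$ edges, then one can delete at most $pE(2/s)^{p-1}$
entries from $X$ to obtain an $s$-thin set.
\end{lem}

\begin{proof}
Delete all entries that lie in at least $(s/2)^{p-1}$ edges. For a set $W$ of
remaining entries, let $P(W)$ count its colorings in which no edge contained in $W$
is monochromatic. It suffices to show that $P(W)\ge(s/2)P(W-v)$ for all $v\in W$.
If $p=1$, no edges remain and this is clear.

Let $p\ge2$ and use induction on~$|W|$. The colorings counted by $P(W-v)$ have
$sP(W-v)$ extensions to~$W$. An extension fails only if some edge $e\ni v$ is
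monochromatic. Such an extension is determined by its restriction to
$(W\setminus e)\cup\{u\}$, where $u\ne v$ is a fixed element of~$e$. This set is
obtained from $W-v$ by deleting $p-2$ entries. By induction, each edge therefore
spoils at most $(2/s)^{p-2}P(W-v)$ extensions. Fewer than $(s/2)^{p-1}$ edges
contain~$v$, so at least $(s/2)P(W-v)$ extensions survive.
\end{proof}

\begin{lem}[Main lemma]\label{l:main}
For every $K\ge1$ there are $C\ge2$ and $c>0$, depending only on $\tau$ and~$K$, with
the following property. Let $Cw^{-1/2}\le\ve\le1$ and $\ve n\ge w$. With probability
at least $1-e^{-K\ve n}$, for all $p\le k$, every $p$-cover of every set of at least
$2\ve n$ entries has at least
\[
c\,\ve^{2p-1}\,n\,w^{p-1}
\]
edges.
\end{lem}

\begin{proof}
Put $\delta=e^{-K}/(240e^2L)$, $C=\delta^{-1/2}$ and $s=\lceil\delta\ve^2w\rceil$. The
assumptions give $w\ge4$ and $s\le2\delta\ve^2w$. Let $m\ge\ve n$. By
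Propositions~\ref{p:basic} and~\ref{p:split} and Lemma~\ref{l:count}, the
probability that $\si$ has an $s$-thin subset of size $m$ is at most
\[
\binom nm^2(2Ls)^m\,\frac{Z_{n-m}}{Z_n}\ \le\
\Bigl(\frac{e^2}{\ve^2}\cdot4L\delta\ve^2w\cdot\frac{30}w\Bigr)^m=2^{-m}e^{-Km}.
\]
Summing over $m$, with probability at least $1-e^{-K\ve n}$ all $s$-thin subsets have
fewer than $\ve n$ entries. On this event, apply Lemma~\ref{l:color} to a set of at
least $2\ve n$ entries. It must delete at least $\ve n$ of them, so
$pE\ge\ve n(\delta\ve^2w/2)^{p-1}$.
\end{proof}

\subsection{Proof of Theorem~\ref{t:width}}
Assume that the conclusion of Lemma~\ref{l:main} holds and that
$N(\si)\le Bnw^{k-1}$. By Proposition~\ref{p:basic}(c), this has probability at least
$1-2e^{-K\ve n}$. Part~(b) is immediate, since non-inversions form a $2$-cover.

For part~(a), write $\tau=\al\oplus\ga$ with $|\al|=a$ and $|\ga|=b$. Put
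\[
T=\frac{2B}{c}\,\ve^{1-2b},\qquad
D=\frac{2T}{c}\,\ve^{1-2a}\,w=\frac{4B}{c^2}\,\ve^{2-2k}\,w.
\]
We delete two sets of entries.

Let $X$ be the set of entries with at least $Tw^a$ copies of $\al$ strictly southwest
of them. Take as edges the copies of $\ga$ in $X$ that lie strictly northeast of some
entry of~$X$. They form a $b$-cover of~$X$. Each edge is the upper part of at least
$Tw^a$ copies of $\tau$, so the number of edges is at most
\[
\frac{Bnw^{k-1}}{Tw^a}=\frac c2\,\ve^{2b-1}nw^{b-1}.
\]
Lemma~\ref{l:main} gives $|X|<2\ve n$.

Next, start with $U=\varnothing$. As long as some entry $z\notin X$ has at least $D$
entries $u<z$ outside~$U$, select $z$ and add all entries $u<z$ to~$U$. At most $n/D$
entries are selected. Take as edges the copies of $\al$ that lie strictly southwest
of a selected entry. They form an $a$-cover of~$U$. Indeed, in a copy of $\tau$
inside~$U$, any entry of the upper part is southwest of a selected entry, and
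then so is the whole lower part. Selected entries are not in~$X$, so the number of
edges is at most
\[
\frac nD\,Tw^a=\frac c2\,\ve^{2a-1}nw^{a-1}.
\]
Hence $|U|<2\ve n$.

Delete $X\cup U$. By the stopping rule, each remaining entry has fewer than $D$
remaining entries southwest of it. Thus at most $Dn$ non-inversions remain. \qed

\subsection{Proof of Theorem~\ref{t:shape}}
If the conclusion of Theorem~\ref{t:width}(a) holds, then $\si$ has at most
$4\ve n^2+C\ve^{2-2k}nw$ non-inversions. By~\eqref{e:disp},
\begin{equation}\label{e:Delta}
\De(\si)\le8\ve+2C\ve^{2-2k}\,w/n.
\end{equation}
For part~(a), take $K=1$ and $\ve=Cw^{-1/2}+(w/n)^{1/(2k-1)}$. If $\ve>1$ there is
nothing to prove, since $\De\le1$. Otherwise $w\le n$, so $\ve n\ge\max\{w,\sqrt n\}$.
Also $w/n\le\ve^{2k-1}$, and \eqref{e:Delta} gives $\De\le(8+2C)\ve$.

For part~(b), choose $q$ so that $r=nw^{k-1}$. Then $w\to\infty$ and $w/n\to0$. Every
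$\si$ with $N(\si)\le r$ has weight at least $e^{-n}$. By both bounds in
Theorem~\ref{t:FG}, the uniform distribution on these permutations is at most
$e^{K_0n}\,\bP$, for some $K_0=K_0(\tau)\ge0$. Fix $0<\ve<1$ and apply
Theorem~\ref{t:width} with $K=(K_0+1)/\ve$. For large~$n$, inequality~\eqref{e:Delta}
fails with uniform probability at most $2e^{-n}$. Its right side tends to $8\ve$, and
$\ve$ is arbitrary. \qed

\subsection{Proof of Theorem~\ref{t:skeleton}}
Fix $\delta>0$, and suppose that $\si$ has at least $\delta n^m$ copies of~$\theta$.
Divide the positions and the values into $M$ nearly equal intervals each. For a
large constant~$M$, at least half of these copies have no two entries in the same row
or column of this grid. So there are cells $X_1,\dots,X_m$, in distinct rows and
columns and arranged as~$\theta$, with $\prod|X_i|\ge\delta n^m/(2M^{2m})$. Each of them
has at least $2\ve n$ entries, where $\ve=\delta/(4M^{2m})$.

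On the event in Lemma~\ref{l:main}, the cell $X_i$ contains at least
$c'nw^{|\al_i|-1}$ copies of~$\al_i$, with $c'>0$ independent of $n$ and~$w$. Choosing
one copy in each cell gives
\[
N(\si)\ \ge\ (c')^m\,(n/w)^{m-1}\,nw^{k-1}.
\]
Since $n/w\to\infty$, the probability of this tends to $0$ by
Proposition~\ref{p:basic}(c). \qed

\section{Analysis of the model for fixed $q$}\label{s:fixed}

Call a family of permutations \emph{negligible} if, for some $c>0$, its members of
size $n$ have total weight at most $e^{-cn}\la^n$ for all large~$n$. A negligible
family has exponentially small probability. We use the bound
$\binom nm\le e^{H(\eta)n}$ for $m\le\eta n\le n/2$, where $H$ is the entropy function.
Recall that $H(\eta)\to0$ as $\eta\to0$.

\subsection{Combinatorics of intervals}
For an entry $z=(x,y)$, put $\bar y=n+1-y$. The \emph{interval} of $z$ is the closed
real interval with endpoints $x$ and~$\bar y$. Its length is~$|d(z)|$. The following
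facts are immediate from the definitions.
\begin{enumerate}
\item[(I1)] Comparable entries have intersecting intervals.
\item[(I2)] If the interval of one entry lies in the interior of the interval of
another, then the two entries are comparable.
\item[(I3)] Let $h(t)$ be the number of entries whose intervals contain $t+\frac12$.
Half of them have $x\le t<\bar y$, and half have $\bar y\le t<x$. Every entry of the
first kind is southwest of every entry of the second kind.
\end{enumerate}
We call $t\in\{1,\dots,n-1\}$ a \emph{cut} if $h(t)=0$. The cuts are exactly the
boundaries between skew blocks.

\subsection{Proof of Theorem~\ref{t:loc}}
Throughout this subsection, $\tau(1)=1$, $\tau(k)=k$ and $\la>4L$. The first lemma
finds many places that no long interval crosses. The second turns them into cuts.

\begin{lem}\label{l:barrier}
There are $\eta>0$ and an integer $M'$ such that every $\si\in S_n$ outside a
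negligible family has the following property. There is a set $\Gamma$ of at least
$\eta n/2$ positions such that no interval of an entry contains $M'$ elements
of~$\Gamma$.
\end{lem}

\begin{proof}
We discard two families. The first consists of permutations in which all but at
most $3\eta n$ entries are covered by two $\tau$-avoiding sets. At most
$\sum_j\binom mj^2L^m\le(4L)^m$ permutations in $S_m$ are unions of two such sets. By
Proposition~\ref{p:split}, the family has weight at most
\[
(n+1)\,e^{2H(3\eta)n}\,\la^{3\eta n}\,(4L)^{(1-3\eta)n}.
\]
Since $\la>4L$, we can fix $\eta>0$ so that it is negligible.

The second family consists of permutations that have a set $F$ of at most $n/M$
entries, such that at least $\eta n$ copies of $\tau$ meet both $F$ and its
complement. By Proposition~\ref{p:split}, its weight is at most
$(n+1)e^{2H(1/M)n}\la^nq^{\eta n}$. Fix an integer $M\ge1/\eta$ so that it is
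negligible.

Let $\si$ be in neither family, and start with $F=\varnothing$. As long as some entry
is comparable to at least $M$ entries that are comparable to no member of~$F$, add it
to~$F$. At the end, $|F|\le n/M\le\eta n$. Let $G$ be the set of entries outside $F$
that are comparable to no member of~$F$. By the stopping rule,
\begin{equation}\label{e:G}
\text{every entry of $\si$ is comparable to fewer than $M$ entries of $G$.}
\end{equation}

From each copy of $\tau$ that meets both $F$ and its complement, choose an entry
outside~$F$. These entries form a set $Y$ with $|Y|<\eta n$. The entries outside
$F\cup Y$ that are southwest of some member of $F$ form a $\tau$-avoiding set.
Indeed, given a copy of $\tau$ among them, we could replace its last entry by a
member of~$F$, because $\tau(k)=k$. The new copy would meet $F$ and its complement,
but not~$Y$. Likewise, since $\tau(1)=1$, the entries outside $F\cup Y$ that are
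northeast of some member of $F$ avoid~$\tau$. These two sets cover all entries outside
$F\cup Y\cup G$. As $\si$ is not in the first family, $|G|>\eta n$.

By~\eqref{e:G}, the degrees of the entries of $G$ sum to less than~$Mn$. So at least
$\eta n/2$ entries of $G$ have degree at most $D=\lceil2M/\eta\rceil$, and therefore
have intervals of length at most~$D$. Let $\Gamma$ be the set of their positions, and
put $M'=M+2D+2$. If the interval of an entry contained $M'$ elements of~$\Gamma$, then
$M$ of them would be at distance more than $D$ from both its endpoints. By~(I2), this
contradicts~\eqref{e:G}.
\end{proof}

\begin{lem}\label{l:indec}
The skew indecomposable permutations form a negligible family.
\end{lem}

\begin{proof}
Let $\mathcal A$ be the set of skew indecomposable $\si\in S_n$ with the property in
Lemma~\ref{l:barrier}, and fix $\Gamma$ for each of them. It suffices to
bound~$\wt(\mathcal A)$.

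Divide $\Gamma$, from left to right, into \emph{runs} of $M'$ elements, and group the
runs into \emph{windows} of six runs, ignoring any remainder. No interval of an entry
contains a whole run. There are at least $\eta n/(12M')-1$ windows, and they span
disjoint ranges of positions. Hence there are constants $R$ and $c_1>0$ such that,
for large~$n$, at least $c_1n$ windows span at most $R$ positions each. Call these
windows \emph{short}.

In a short window, let $t$ be the last element of run~3. Let the \emph{core} be the
open interval from the first element of run~3 to the last element of run~4. Every
interval of an entry containing $t+\frac12$ lies in the core. Pair the entries of the
first kind in~(I3) with those of the second kind, from left to right, and exchange
the values in each pair. The new intervals lie in the core, and $t$ becomes a cut.

Perform this operation in any $j$ short windows, and call the result~$\si'$. Different
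windows involve different entries. In $\si'$ it is still true that no interval of an
entry contains a whole run.

Consider a copy of $\tau$ in $\si'$ that contains a modified entry. Its first entry is
comparable to all its other entries. By~(I1), the interval of the first entry meets
the core, so it lies between the beginning of run~2 and the end of run~5. Applying
(I1) again, the whole copy lies within the span of the window. Therefore
\[
N(\si')\le N(\si)+jR^k.
\]

We now bound the number of ways to undo the operation. Since $\si$ has no cuts, all
cuts of $\si'$ lie in the chosen windows, so there are at most $jR$ of them. Given
$\si'$, there are thus at most $2^{jR}$ possibilities for the set of chosen
points~$t$. We then recover $\si$ by permuting the values at positions within
distance $R$ of each~$t$. So $\si'$ arises in at most $C_1^j$ ways, where
$C_1=2^R(2R+1)!$.

There are at least $(c_1n/j)^j$ ways to choose the windows. Double counting gives
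\[
\wt(\mathcal A)\,(c_1n/j)^j\,q^{jR^k}\ \le\ C_1^j\,Z_n\ \le\ C_1^j\,\la^n.
\]
Taking $j=\lfloor c_1q^{R^k}n/(2C_1)\rfloor$, we obtain
$\wt(\mathcal A)\le2^{-j}\la^n$.
\end{proof}

We can now prove the theorem. Let $I_m$ be the weight of the skew indecomposable
permutations in~$S_m$, and let $I(x)=\sum_{m\ge1}I_mx^m$. Since $N$ is additive over
skew blocks,
\[
\sum_{n\ge0}Z_nx^n=\frac1{1-I(x)}\,.
\]
The left side has radius of convergence $1/\la$, so $I(1/\la)\le1$. By
Lemma~\ref{l:indec}, the series $I$ converges beyond $1/\la$. If $I(1/\la)<1$, then so
would the left side. Hence $p_m=I_m\la^{-m}$ is a probability distribution with
exponential tails, and $p_1>0$.

The numbers $u_n=Z_n\la^{-n}\le1$ form the associated renewal sequence. By the renewal
theorem, $u_n\to A=1/\sum mp_m$. In particular, $u_*=\inf u_n>0$. The probability that
a given position lies in a skew block of size $m$ is a sum of at most $m$ terms of the
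form $u_ap_mu_{n-a-m}/u_n$. Thus it is at most
\begin{equation}\label{e:block}
m\,p_m/u_*.
\end{equation}
An entry $z$ lies in a block of size greater than $|d(z)|$, and the exponential bound
follows.

Finally, Proposition~\ref{p:basic}(b) gives $\la\ge w/30>4L$ when $w>120L$. For
$\tau=\mathbf{1324}$ we have $L\le13.5$ by~\cite{BBEP}. For $q\ge1-10^{-5}$,
inequality~\eqref{e:jensen} with $\ell=200$ gives
\[
\la\ \ge\ \frac{200}e\,q^{13500}\ \ge\ 73\cdot0.865\ >\ 54\ \ge\ 4L. \qquad\qed
\]

\subsection{Proof of Theorem~\ref{t:wall}}
Note that $k\ge3$. Rotating by $180^\circ$ if necessary, we can write
$\tau=\al\oplus\ga$, where $\al$ is nonempty and $\ga$ is sum indecomposable of size
at least~$2$. Suppose that the supremum is finite.

We first pass from displacements to degrees. Write $x_u$ for the position of an
entry~$u$. If $u$ and $z$ are comparable, then
$|x_u-x_z|\le2\max\{|d(u)|,|d(z)|\}$. Hence $\deg z\le4|d(z)|+|V(x_z)|$, where
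\[
V(x)=\{u:\ |x_u-x|\le2|d(u)|\}.
\]
List $V(x)$ in order of distance from~$x$. Its $j$-th element $u$ satisfies
$j\le4|d(u)|+1$. Also, each $u$ belongs to at most $4|d(u)|+1$ of the sets~$V(x)$.
Therefore
\[
\sum_x|V(x)|^{k-1}\le(k-1)\sum_x\sum_{u\in V(x)}\bigl(4|d(u)|+1\bigr)^{k-2}
\le(k-1)\sum_u\bigl(4|d(u)|+1\bigr)^{k-1}.
\]
By Markov's inequality, there is a constant $A_1$ such that for every~$n$, with
probability at least $1/2$,
\begin{equation}\label{e:deg}
\sum_z(\deg z)^{k-1}\le A_1n.
\end{equation}
Assume~\eqref{e:deg}, with $n$ large. All degrees are then $O(\sqrt n)$, so no entry
has both coordinates above $3n/4$.

Insert a new point $z=(x,y)$, where $x,y\in(3n/4,n+1)$ are half-integers. Consider a
copy of $\tau$ containing~$z$. No entry is northeast of~$z$, so $z$ belongs to the
$\ga$-part. Since $\ga$ is sum indecomposable, this part contains an entry $u$ not
comparable to~$z$. Let $v$ be an entry of the $\al$-part. Then $v<u$ and $v<z$, so $v$
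and $u$ are separated by the vertical or the horizontal line through~$z$. Each of the
other $k-3$ entries of the copy is comparable to $u$ or to~$v$.

Thus the insertion creates at most $f(x)+g(y)$ copies. Here $f(x)$ is the sum of
$(\deg u+\deg v)^{k-3}$ over all pairs $v<u$ separated by the vertical line at~$x$, and
$g(y)$ is the same sum for the horizontal line at~$y$. A pair $v<u$ is separated by
exactly $d(u)-d(v)\le\deg u+\deg v$ vertical and horizontal half-integer lines. Hence
\[
\sum_xf(x)+\sum_yg(y)\le\sum_{v<u}(\deg u+\deg v)^{k-2}\le A_2n,
\qquad A_2=2^{k-2}A_1.
\]
So at least $n/8$ of our values of $x$ have $f(x)\le8A_2$, and similarly for~$y$. Each
permutation in $S_{n+1}$ arises from exactly $n+1$ insertions, which gives
\[
(n+1)\,Z_{n+1}\ \ge\ \tfrac12\,Z_n\,(n/8)^2\,q^{16A_2}.
\]
Then $Z_{n+1}/Z_n\to\infty$, contradicting $\la<\infty$. \qed

\subsection{Proof of Theorem~\ref{t:mono}}
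Let $\tau=12\cdots k$ and $\ell=k-1$. By Regev's theorem~\cite{Re}, we have
$\ell^2=L\le\la$. We need a weak form of a result of Madras and Pehlivan~\cite{MPe}.

\begin{lem}\label{l:avoid}
For every $\delta>0$ there is $c>0$ such that for large $n$ and all $m\le n$, at most
$e^{-cn}\la^m$ permutations in $S_m$ avoid $\tau$ and have an entry with
$|d|\ge\delta n$.
\end{lem}

\begin{proof}
Color such a permutation with $\ell$ colors so that each class is decreasing. It is
determined by two words of length~$m$, which list the colors from left to right and
from top to bottom. The $j$-th entry of a given color corresponds to the $j$-th
occurrence of this color in both words, and $|d|$ is the difference of these two
locations. If $|d|\ge\delta n$, then in some prefix of one of the words, the count of
this color differs from $1/\ell$ times the length by at least $\delta n/(2\ell)$. By
Hoeffding's inequality and a union bound, this happens for at most a fraction
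$e^{-cn}$ of the $\ell^{2m}$ pairs of words.
\end{proof}

Permutations with $N>Bn$ have total weight at most $q^{Bn/2}Z_n(\sqrt q)$, so they are
negligible for a large constant~$B$. Consider $\si$ with $N(\si)\le Bn$ and
$\De(\si)\ge\ve$. Since $\sum_th(t)=n^2\De(\si)$, there is $t_0$ with $h(t_0)\ge\ve n$.
Let $0<\eta<\ve/12$ be a constant to be chosen. Let $t_1<t_0<t_2$ be the nearest
integers with $h(t_1),h(t_2)<\eta n$; they exist because $h(0)=h(n)=0$.

Delete the entries whose intervals contain $t_1+\frac12$ or $t_2+\frac12$. What remains
is a skew sum of three parts, the middle part having positions in $(t_1,t_2]$. If $z$
is a middle entry at position~$x$, then $h(t)\ge\eta n$ for $t=x-1$ or $t=x$. For
this~$t$, the entry $z$ is comparable to all entries of one of the two kinds in~(I3).
Thus $\deg z\ge\eta n/2$.

We claim that for large~$n$, the middle part does not contain $\eta n/k$ disjoint copies
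of~$\tau$. Suppose it does. Divide the square into a bounded number of cells of side at
most $\eta n/8$. Then $\Omega(n)$ of these copies visit the same sequence of cells.
There are two cases.

First, suppose that their $i$-th and $(i+1)$-st entries lie in different cells. By
symmetry, assume these cells are in different columns of the grid. Take any two of the
copies, $u_1<\dots<u_k$ and $v_1<\dots<v_k$, named so that $u_i$ is lower than~$v_i$.
Then $u_1,\dots,u_i,v_{i+1},\dots,v_k$ is another copy, and different pairs give
different copies.

Second, suppose that all these copies lie in one cell. An entry in this cell has
degree at least $\eta n/2$, while at most $\eta n/4$ entries share a grid row or column
with it. So at least $\eta n/4$ entries are northeast or southwest of the whole cell.
Each of them can replace the last or the first entry of each copy.

In both cases $N(\si)=\Omega(n^2)$, a contradiction. This proves the claim.

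Delete a maximal family of disjoint copies from the middle part. Altogether we have
deleted at most $3\eta n$ entries, and the middle part now avoids~$\tau$. It retains at
least $\ve n/2-3\eta n\ge\ve n/4$ entries of each kind in~(I3) for $t=t_0$. Take a
retained entry of the second kind that is maximal with respect to~$<$.
By~\eqref{e:disp}, its displacement within the middle part is at least $\ve n/4$.

By Lemma~\ref{l:avoid} and Proposition~\ref{p:split}, the permutations under
consideration have total weight at most
\[
(n+1)^3\,e^{2H(3\eta)n}\,e^{-cn}\,\la^n,
\]
where $c$ does not depend on~$\eta$. For small $\eta$ they are negligible. \qed

\section{Basic permutation statistics}\label{s:stat}

\begin{cor}
Under the assumptions of Theorem~\ref{t:loc}, the number of skew blocks divided by $n$
tends to $A$ in probability. With probability tending to~$1$, the largest displacement
and the length of the longest increasing subsequence are $O(\log n)$. Moreover,
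$\eE\sum_zd(z)^2=O(n)$.
\end{cor}

\begin{proof}
The block sizes are independent variables with law $(p_m)$, conditioned on some partial
sum being~$n$. This event has probability at least~$u_*$, so the first claim is the law
of large numbers. By~\eqref{e:block}, all blocks have size $O(\log n)$ with probability
tending to~$1$, and an increasing subsequence stays in one block. The last claim
follows by summing the bound in Theorem~\ref{t:loc}.
\end{proof}

The last sum bounds the $\chi^2$ statistic of~\cite{MP}. For $\tau=\mathbf{123}$ its
expectation is therefore $O(n)$ for $q$ close to~$1$, in contrast with the order $n^2$
stated there for $q=0$.

\section{Final remarks and open problems}\label{s:fin}

\subsection{}
For $\tau=\mathbf{12}$ our model is the reversed Mallows distribution. Its band
structure and its decomposition into independent blocks are well known; see
\cite{BP,BB}. Those results use an exact product formula, while
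Theorems~\ref{t:width} and~\ref{t:loc} do not.

\subsection{}
The closest earlier work for general patterns is that of Fishelson and
Gunby~\cite{FG}, who determined $Z_n$, and the number of permutations with at most $r$
copies, up to exponential factors. The weights $q^{N}$ are also studied in~\cite{MRR}
under the name of weak avoidance. The regime where $w$ has order~$n$ is governed by a
variational problem for permutons \cite{KKRW,BDMW}. Theorem~\ref{t:shape} covers the
whole range between that regime and bounded~$w$.

\subsection{}
Several of our tools are borrowed. Counting a colored permutation by its position
word and its value word is standard for merges of pattern classes; see~\cite{CJS}. The
lower bound on the number of colorings comes from \cite{Ro,WW}. The local surgery in
Lemma~\ref{l:indec} follows the idea of Kesten's pattern theorem~\cite{Ke}.

\subsection{}
Fix $q$ close to~$1$, and let $\tau$ be as in Theorem~\ref{t:wall}. Then
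Theorem~\ref{t:shape} gives only $\De=O(w^{-1/2})$ as $n\to\infty$. Is the limit exactly
the anti-diagonal? Our arguments do not decide this even for $\mathbf{132}$.

\subsection{}\label{ss:zero}
The anti-diagonal conjecture itself, which is the case $q=0$, is not proved here.
Lemmas~\ref{l:main} and~\ref{l:barrier} both use the fact that a typical part of $\si$
has more entropy than a $\tau$-avoiding part, and this advantage disappears at $q=0$.
For $\mathbf{1324}$, it would be interesting to find the infimum of those $q$ for which
Lemma~\ref{l:indec} holds, and in particular to know whether it is positive.

\end{document}
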